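\documentclass[oneside,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of the non-uniqueness of deriving transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S^f$ be the algebra modality which sends a commutative monoid to the free commutative rig with an endofunction $f$ on it. Vienney proved that each $g \in S^f\N$ is the derivative of $f(x)$ for exactly one deriving transformation on $S^f$. Differentiation in a differential category is therefore not determined by the algebra modality. We give a short and self-contained proof of this theorem from the universal property of $S^f$. One square-zero extension constructs the deriving transformation, shows that it is unique, and yields naturality and the chain rule together. The interchange rule then follows from a Leibniz formula.
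\end{abstract}

\section{Introduction}

In a differential category \cite{BCS2006,BCLS2020}, an algebra modality specifies the functions and a deriving transformation specifies their derivatives. Lemay showed that the first determines the second in the presence of the Seely isomorphisms \cite{Lemay2026}, and he raised the general question: \emph{Does an algebra modality always have at most one deriving transformation?}

Vienney showed that the answer is no \cite{Vienney}. His counterexample $S^f$ is obtained by freely adding a unary operation $f$ to commutative rigs. His main theorem \cite[Theorem 5.16]{Vienney} says that the derivative of $f$ can be prescribed arbitrarily, and that this choice determines the deriving transformation. We reprove it in full as Theorem \ref{main}.

The proof in \cite{Vienney}, which is the only earlier one we know, is syntactic. It presents $S^fA$ as a set of terms modulo a relation generated by thirteen clauses, and defines the derivative by recursion on terms. Five inductions follow: for uniqueness, for compatibility with the relation, for naturality, for the chain rule, and for the interchange rule. Our proof uses no terms and no relation. The recursion and the first four inductions are replaced by a single application of the universal property (Lemma \ref{extension}), once naturality and the chain rule have been merged into one identity (Lemma \ref{substitution}). The fifth induction becomes the observation that the elements with a symmetric second derivative form a subalgebra.

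The tools come from earlier work. Viewing a derivation as a homomorphism into a square-zero extension is classical, and underlies Beck's notion of derivation \cite{Beck}. Our way of extending $f$ to such an extension is the usual rule for dual numbers in automatic differentiation. The closest precedent is due to Blute, Lucyshyn-Wright, and O'Neill \cite{BLO}. They construct the deriving transformation of the symmetric algebra by a square-zero extension, and check its naturality and chain rule on generators. They also make square-zero extensions into algebras for any modality, starting from a deriving transformation. We go in the opposite direction, starting from $g$ alone. The identity in Lemma \ref{substitution} is a Kleisli form of the chain rule, in the spirit of \cite{BCS2009}. Finally, Equation \ref{one-variable} and the formulas for the second derivatives of $rs$ and $f(r)$ appear in \cite{Vienney}, the latter in Sweedler notation. They are all rederived here. Our contribution is the resulting proof of the theorem.

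\textbf{Outline.} Section \ref{sec:background} recalls the definitions. Section \ref{sec:proof} contains the whole proof. Section \ref{sec:variants}, on which the proof does not depend, applies the same method to two variants of $S^f$. The second one shows that the interchange rule does require an argument of its own.

\textbf{Notations and conventions.} Composition is written in functional order. A map of commutative monoids is \emph{additive} if it preserves $0$ and $+$. Tensor products are taken in the category $\mathsf{cMon}$ of commutative monoids and additive maps, with symmetry $\sigma$, and we identify $M \otimes \N$ with $M$. A rig is a semiring with $0$ and $1$. Subtraction is never used.

\section{The algebra modality $S^f$ and its deriving transformations} \label{sec:background}

We recall only what is needed to state the theorem. An \emph{algebra} will mean a commutative rig $R$ equipped with an arbitrary function $f\colon R \to R$. A \emph{morphism} is a rig homomorphism commuting with $f$, and a \emph{subalgebra} is a subrig closed under $f$.

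\begin{definition}
For a commutative monoid $A$, let $S^fA$ be the free algebra on $A$. It comes with an additive map $\eta\colon A \to S^fA$ having the following universal property:
\begin{quote}
For every algebra $R$ and additive map $h\colon A \to R$, there is exactly one morphism $\phi\colon S^fA \to R$ with $\phi \circ \eta=h$.
\end{quote}
For an additive map $h\colon A \to B$, the morphism $S^fh$ is determined by $S^fh \circ \eta=\eta \circ h$. The morphism $\mu\colon S^fS^fA \to S^fA$ is determined by $\mu \circ \eta=\id$. The \emph{algebra modality} $S^f$ is the monad $(S^f,\mu,\eta)$ on $\mathsf{cMon}$, together with the multiplication $\mathsf{m}$ and the unit $\mathsf{u}$ of the rigs $S^fA$.
\end{definition}

The universal property has two immediate consequences. First, a subalgebra $P \subseteq S^fA$ containing $\eta(A)$ is all of $S^fA$. Indeed, $\eta$ extends to a morphism $S^fA \to P$, whose composite with the inclusion must be the identity.

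Second, put $x:=\eta(1) \in S^f\N$. For an element $r$ of an algebra $R$, there is exactly one morphism $S^f\N \to R$ sending $x$ to $r$. We denote it by $p \mapsto p[r]$. For every morphism $\phi$ with domain $R$, we have
\begin{equation} \label{evaluation}
p[x]=p, \qquad f(x)[r]=f(r), \qquad \phi(p[r])=p[\phi(r)].
\end{equation}
The first and third identities hold because both sides are morphisms in $p$ which agree at $x$. The second holds because $p \mapsto p[r]$ commutes with $f$.

We regard $S^fA \otimes A$ and $S^fA \otimes A \otimes A$ as $S^fA$-modules, by multiplication on the first factor.

\begin{definition}
A \emph{deriving transformation} on $S^f$ is a family of additive maps $\dd_A\colon S^fA \to S^fA \otimes A$, natural in $A$, which satisfies:
\begin{enumerate}
\item linear rule: $\dd(\eta(a))=1 \otimes a$;
\item product rule: $\dd(rs)=r\,\dd(s)+s\,\dd(r)$;
\item chain rule: $\dd_A \circ \mu=(\mathsf{m} \otimes \id) \circ (\mu \otimes \dd_A) \circ \dd_{S^fA}$;
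\item interchange rule: $(\id \otimes \sigma) \circ (\dd \otimes \id) \circ \dd=(\dd \otimes \id) \circ \dd$.
\end{enumerate}
\end{definition}

\section{The proof of Vienney's theorem} \label{sec:proof}

\subsection{Idea of the proof}

If $f$ is to have derivative $g$, then it should act on dual numbers by
\begin{equation*}
f(r+\varepsilon v)=f(r)+\varepsilon\, g[r]v.
\end{equation*}
Since $f$ is subject to no equation, this formula defines an algebra, whatever $g$ is. By freeness, derivations compatible with $g$ can then be prescribed on generators, and compared on generators. Both sides of the chain rule, and both sides of the naturality equation, are derivations of this kind.

\subsection{The substitution rule}

\begin{lemma} \label{substitution}
Let $\dd_A\colon S^fA \to S^fA \otimes A$ be a family of additive maps satisfying the linear rule. For a morphism $\phi\colon S^fA \to S^fB$, define an additive map $\phi_*\colon S^fA \otimes A \to S^fB \otimes B$ by
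\begin{equation*}
\phi_*(r \otimes a):=\phi(r)\,\dd_B(\phi(\eta(a))).
\end{equation*}
Then $\dd$ is natural and satisfies the chain rule iff every such $\phi$ satisfies the \emph{substitution rule}
\begin{equation} \label{subst-rule}
\dd_B \circ \phi=\phi_* \circ \dd_A.
\end{equation}
\end{lemma}

\begin{proof}
The linear rule gives $(S^fh)_*=S^fh \otimes h$, and $\mu \circ \eta=\id$ gives $\mu_*=(\mathsf{m} \otimes \id) \circ (\mu \otimes \dd)$. Thus naturality and the chain rule are the cases $\phi=S^fh$ and $\phi=\mu$ of Equation \ref{subst-rule}. Conversely, suppose that these cases hold. Any morphism $\phi$ equals $\mu \circ S^fh$ with $h:=\phi \circ \eta$, as the two agree on $\eta(A)$. Hence
\begin{equation*}
\dd_B \circ \phi=\mu_* \circ \dd_{S^fB} \circ S^fh=\mu_* \circ (S^fh \otimes h) \circ \dd_A=\phi_* \circ \dd_A. \qedhere
\end{equation*}
\end{proof}

For $p \in S^f\N$, write $p':=\dd_\N(p) \in S^f\N$. Applied to the morphism $p \mapsto p[r]$, where $r \in S^fA$, the substitution rule reads
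\begin{equation} \label{one-variable}
\dd_A(p[r])=p'[r]\,\dd_A(r).
\end{equation}

\subsection{Derivations compatible with $g$}

Fix $g \in S^f\N$.

\begin{definition} \label{g-derivation}
Let $R$ be an algebra and let $M$ be a module over the rig $R$. A \emph{$g$-derivation} is an additive map $D\colon R \to M$ such that, for all $r,s \in R$,
\begin{equation*}
D(1)=0, \qquad D(rs)=rD(s)+sD(r), \qquad D(f(r))=g[r]D(r).
\end{equation*}
\end{definition}

\begin{lemma} \label{extension}
For every $S^fA$-module $M$ and additive map $h\colon A \to M$, there is exactly one $g$-derivation $D\colon S^fA \to M$ with $D \circ \eta=h$.
\end{lemma}

\begin{proof}
Put $R:=S^fA$. Give $R \times M$ the componentwise addition, the unit $(1,0)$, and the operations
\begin{equation*}
(r,v)(s,w):=(rs,\,rw+sv), \qquad f(r,v):=(f(r),\,g[r]v).
\end{equation*}
The product is commutative, biadditive, and unital. It is associative because both bracketings of $(r,v)(s,w)(t,z)$ give $(rst,\,stv+rtw+rsz)$. We thus have an algebra $R \ltimes M$, and the projection $\pi\colon R \ltimes M \to R$ is a morphism. The conditions of Definition \ref{g-derivation} on a function $D$ say precisely that $(\id,D)\colon R \to R \ltimes M$ is a morphism.

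By the universal property, there is exactly one morphism $\theta\colon R \to R \ltimes M$ with $\theta \circ \eta=(\eta,h)$. The morphism $\pi \circ \theta$ fixes $\eta(A)$ pointwise, so it is the identity. Hence $\theta$ has the form $(\id,D)$, which proves both existence and uniqueness.
\end{proof}

\subsection{Deriving transformations on $S^f$}

\begin{theorem}[Vienney] \label{main}
Each $g \in S^f\N$ is equal to $\dd_\N(f(x))$ for exactly one deriving transformation $\dd$ on $S^f$.
\end{theorem}

\begin{proof}
\textbf{i. Uniqueness.} Let $\dd$ be a deriving transformation with $\dd_\N(f(x))=g$. By Lemma \ref{substitution}, Equation \ref{one-variable} holds, and for $p=f(x)$ it gives $\dd_A(f(r))=g[r]\,\dd_A(r)$. Naturality with respect to the zero map $0\colon A \to A$ gives $\dd_A(1)=(S^f(0) \otimes 0)(\dd_A(1))=0$. With the product rule, this makes $\dd_A$ a $g$-derivation. The linear rule fixes its values on $\eta(A)$, so it is unique by Lemma \ref{extension}.

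\textbf{ii. Existence.} Let $\dd_A\colon S^fA \to S^fA \otimes A$ be the $g$-derivation with $\dd_A(\eta(a))=1 \otimes a$ given by Lemma \ref{extension}. The linear and product rules hold by definition, and $\dd_\N(f(x))=g[x]\,\dd_\N(x)=g$.

\textbf{a. Naturality and chain rule.} Let $\phi\colon S^fA \to S^fB$ be a morphism, and regard $S^fB \otimes B$ as an $S^fA$-module through $\phi$. Then $\dd_B \circ \phi$ is a $g$-derivation, because $\phi$ is a morphism and $g[\phi(r)]=\phi(g[r])$. So is $\phi_* \circ \dd_A$, because $\phi_*$ is $S^fA$-linear. Both send $\eta(a)$ to $\dd_B(\phi(\eta(a)))$, so they are equal by Lemma \ref{extension}. This is the substitution rule. Naturality and the chain rule follow by Lemma \ref{substitution}, and Equation \ref{one-variable} is now available.

\textbf{b. Interchange rule.} Put $R:=S^fA$, $\nabla:=\dd_A \otimes \id_A$, and $H:=\nabla \circ \dd_A$. Call an element of $R \otimes A \otimes A$ \emph{symmetric} if it is fixed by $\id \otimes \sigma$. We must show that every $H(r)$ is symmetric.

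Define an $R$-bilinear product from $R \otimes A$ to $R \otimes A \otimes A$ by $(r \otimes a) \cdot (s \otimes b):=rs \otimes a \otimes b$. The $R$-linear map $\id \otimes \sigma$ sends $\alpha \cdot \beta$ to $\beta \cdot \alpha$. The symmetric elements therefore form an $R$-submodule which contains all the elements $\alpha \cdot \beta+\beta \cdot \alpha$ and $\alpha \cdot \alpha$. We have the Leibniz formula
\begin{equation*}
\nabla(r\alpha)=r\nabla(\alpha)+\dd(r) \cdot \alpha,
\end{equation*}
since it is additive in $\alpha$ and, for $\alpha=s \otimes b$, it is the product rule for $rs$ tensored with $b$. Apply it to $\dd(rs)=r\,\dd(s)+s\,\dd(r)$ and to $\dd(f(r))=g[r]\,\dd(r)$. Since $\dd(g[r])=g'[r]\,\dd(r)$ by Equation \ref{one-variable}, we get
\begin{align*}
H(rs)&=rH(s)+sH(r)+\big(\dd(r) \cdot \dd(s)+\dd(s) \cdot \dd(r)\big), \\
H(f(r))&=g[r]H(r)+g'[r]\big(\dd(r) \cdot \dd(r)\big).
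\end{align*}
As $H$ is additive and $H(1)=0$, the elements $r$ for which $H(r)$ is symmetric form a subalgebra. It contains $\eta(A)$ because $H(\eta(a))=\dd(1) \otimes a=0$. It is therefore all of $R$.
\end{proof}

\begin{corollary}
The map $\dd \mapsto \dd_\N(f(x))$ is a bijection from the set of deriving transformations on $S^f$ to $S^f\N$, and these sets are infinite.
\end{corollary}

\begin{proof}
The first claim restates Theorem \ref{main}. For the second, make $\N$ into an algebra with $f=\id$. The morphism $S^f\N \to \N$ given by $p \mapsto p[0]$ is surjective, since it is additive and preserves $1$.
\end{proof}

\section{Two variants of $S^f$} \label{sec:variants}

\subsection{An additive endofunction}

Vienney also considers the modality $T^f$ obtained by requiring $f$ to be additive and to fix $1$. Take $g$ to be a natural number $n$. The function $f(r,v)=(f(r),nv)$ on $R \ltimes M$ is then additive and fixes $(1,0)$, so $R \ltimes M$ is again an algebra of the required kind. Section \ref{sec:proof} thus applies unchanged, and shows that $T^f$ has exactly one deriving transformation with $\dd_\N(f(x))=n$. This recovers \cite[Proposition 5.22]{Vienney}.

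\subsection{A binary operation}

Only the interchange step used in an essential way that $f$ has a single argument. The next example shows that this step cannot be replaced by a formal deduction from the other rules. Let $S^b$ be the algebra modality on $\mathsf{cMon}$ defined like $S^f$, with an arbitrary binary operation $b$ in place of $f$.

\begin{proposition}
There is a natural transformation $\dd_A\colon S^bA \to S^bA \otimes A$ which satisfies the linear, product, and chain rules, but not the interchange rule.
\end{proposition}

\begin{proof}
Replace the last condition of Definition \ref{g-derivation} by $D(b(r,s))=sD(r)$, and equip $R \ltimes M$ with the operation $b((r,v),(s,w)):=(b(r,s),sv)$. The proofs of Lemmas \ref{substitution} and \ref{extension} are otherwise unchanged. The new condition is preserved by precomposition with a morphism and by postcomposition with a linear map. Step a of the proof of Theorem \ref{main} therefore applies, and we obtain a natural $\dd$ satisfying the first three rules.

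Let $(e_1,e_2)$ be the basis of $\N^2$ and put $x_i:=\eta(e_i)$. Then
\begin{equation*}
(\dd \otimes \id)\big(\dd(b(x_1,x_2))\big)=(\dd \otimes \id)(x_2 \otimes e_1)=1 \otimes e_2 \otimes e_1.
\end{equation*}
The $S^b\N^2$-module $S^b\N^2 \otimes \N^2 \otimes \N^2$ is free on the four elements $1 \otimes e_i \otimes e_j$. Moreover $1 \neq 0$ in $S^b\N^2$, since this rig has a homomorphism to $\N$. Hence the displayed element is not symmetric.
\end{proof}

\section*{AI tool disclosure}

The proofs and the text of this paper were produced by the language model Claude. They have not been checked in a proof assistant.

\begin{thebibliography}{9}

\bibitem{Beck}
J.~M. Beck.
\newblock {\em Triples, Algebras and Cohomology}.
\newblock PhD thesis, Columbia University, 1967.
\newblock {\em Reprints in Theory and Applications of Categories}, no.~2, 2003.

\bibitem{BCLS2020}
R.~F. Blute, J.~R.~B. Cockett, J.-S.~P. Lemay, and R.~A.~G. Seely.
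\newblock Differential categories revisited.
\newblock {\em Applied Categorical Structures}, 28(2):171--235, 2020.

\bibitem{BCS2006}
R.~F. Blute, J.~R.~B. Cockett, and R.~A.~G. Seely.
\newblock Differential categories.
\newblock {\em Mathematical Structures in Computer Science}, 16(6):1049--1083, 2006.

\bibitem{BCS2009}
R.~F. Blute, J.~R.~B. Cockett, and R.~A.~G. Seely.
\newblock Cartesian differential categories.
\newblock {\em Theory and Applications of Categories}, 22(23):622--672, 2009.

\bibitem{BLO}
R.~Blute, R.~B.~B. Lucyshyn-Wright, and K.~O'Neill.
\newblock Derivations in codifferential categories.
\newblock {\em Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques}, 57, 2016.
\newblock arXiv:1505.00220.

\bibitem{Lemay2026}
J.-S.~P. Lemay.
\newblock Additive enrichment from coderelictions.
\newblock {\em Logical Methods in Computer Science}, 22(1), 2026.

\bibitem{Vienney}
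J.-B. Vienney.
\newblock Uniqueness and non-uniqueness of deriving transformations.
\newblock arXiv:2510.03953, 2025. Statement numbers refer to the 2026 revision.

\end{thebibliography}

\end{document}
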